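\documentclass[12pt]{amsart}
\usepackage[hmargin=1in,vmargin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{ytableau}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{exmp}[theorem]{Example}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\inc}{\operatorname{inc}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\threeone}{\ensuremath{(\mathbf{3}+\mathbf{1})}}

\ytableausetup{boxsize=1.5em,centertableaux}

\title{A short proof of the cylindric $P$-tableau formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
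Siegl proved that when $P$ is a $(\mathbf{3}+\mathbf{1})$-free poset, the $P$-analog of a cylindric Schur function enumerates cylindric $P$-tableaux. We give a short, self-contained proof of this theorem. It rests on one rule: among the entries that violate the row condition, take one with the fewest elements of $P$ below it, and exchange the tails of the two adjacent columns involved.
\end{abstract}

\maketitle

\section{Introduction}

Stanley's chromatic symmetric function $X_G(\bx)$ enumerates the proper colorings of a graph $G$, each vertex of color $i$ contributing a factor $x_i$ \cite{Stanley95}. Suppose that $G=\inc(P)$ is the incomparability graph of a finite poset $P$, and that $P$ is \threeone-free: no element is incomparable to all members of a three-element chain. Gasharov \cite{Gasharov} showed that the Schur coefficients of $X_{\inc(P)}$ count $P$-tableaux. Hikita \cite{Hikita} proved the conjecture of Stanley and Stembridge \cite{SS} that the coefficients $c_\nu^P$ in $X_{\inc(P)}=\sum_\nu c_\nu^Pe_\nu(\bx)$ are nonnegative.

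Both expansions can be studied through a homomorphism of Stanley \cite{Stanley98}. Take commuting variables $\bu=\{u_p:p\in P\}$ and put
\begin{equation}
e_k^P(\bu)=\sum_{p_1<_P\cdots<_Pp_k}u_{p_1}\cdots u_{p_k},
\end{equation}
with $e_0^P=1$ and $e_k^P=0$ for $k<0$. Let $\psi$ be the ring homomorphism from symmetric functions to $\bZ[\bu]$ with $\psi(e_k)=e_k^P$, and call $\psi(f)$ the \emph{$P$-analog} of $f$. The coefficient of $\bu_P=\prod_pu_p$ in $\prod_i\sum_ke_k^P(\bu)x_i^k$ is $X_{\inc(P)}$, so the dual Cauchy identity gives
\begin{equation}
\label{e coefficients}
c_\nu^P=[\bu_P]\,\psi(m_\nu).
\end{equation}

Siegl \cite{Siegl} extended Gasharov's theorem to the cylindric Schur functions, which come from work of Gessel and Krattenthaler \cite{GK} and Postnikov \cite{Postnikov}. He showed that their $P$-analogs enumerate \emph{cylindric $P$-tableaux} (Theorem \ref{main theorem}), and deduced combinatorial formulas for certain sums of the $c_\nu^P$. Schur positivity has been proved again using crystals \cite{Ehrhard} and, for unit interval orders, using networks \cite{Paunov,Siegl26}. For the cylindric theorem, Siegl's is the only earlier proof we know of. Our numbered references and comparisons are to the 2022 preprint of \cite{Siegl}; we have not compared it with the journal version.

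Gasharov's proof exchanges the tails of two adjacent columns at a topmost violation of the row condition. On a cylinder the rows spiral, so there is in general no topmost violation. Siegl handles this by defining intersections between arbitrary pairs of columns and swapping columns that may be far apart, with a second kind of swap across the line where the cylinder is glued.

We show that adjacent columns suffice, provided the violation is chosen so that its entry has as few elements of $P$ below it as possible. The fixed points of the resulting involution satisfy the row condition by definition, and all columns are treated alike. The proof consists of three short lemmas and quotes no other result. In particular, the determinantal formula for cylindric Schur functions is a consequence and not an input.

\section{$P$-cylindric Schur functions enumerate cylindric $P$-tableaux}

\subsection{Preliminaries}
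Throughout, $P$ is a finite poset and $\mu\subset\lambda$ are partitions with $n=\lambda_1\ge1$. Primes denote conjugate partitions. The skew shape $\lambda/\mu$ consists of the boxes $(i,j)$ with $1\le j\le n$ and $\mu_j'<i\le\lambda_j'$, where $i$ increases downward and $j$ to the right. A \emph{$P$-tableau} is a map $T\colon\lambda/\mu\to P$ such that
\begin{equation}
\label{e tableau}
T(i,j)<_PT(i+1,j)\qquad\text{and}\qquad T(i,j)\not>_PT(i,j+1)
\end{equation}
whenever the boxes being compared lie in $\lambda/\mu$. Its weight is $\bu^T=\prod_{(i,j)\in\lambda/\mu}u_{T(i,j)}$.

\subsection{$P$-cylindric Schur functions}
The definitions and results of this subsection are Siegl's. He also assumes $d\le\lambda_1'$ below, which we will not need.

\begin{defin}
We call $\lambda/\mu/d$ a \emph{cylindric shape} if $d$ is an integer with $d\ge\lambda_1'-\lambda_n'$ and $d\ge\mu_1'-\mu_n'$. A \emph{cylindric $P$-tableau} of this shape is a $P$-tableau $T\colon\lambda/\mu\to P$ such that
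\begin{equation}
\label{e wrap}
T(i,n)\not>_PT(i+d,1)
\end{equation}
whenever both boxes lie in $\lambda/\mu$. These tableaux form the set $\CT_P(\lambda/\mu/d)$.
\end{defin}

With the chain $\bZ_{>0}$ in place of $P$ and $x_p$ in place of $u_p$, the sum of the weights of these tableaux is the \emph{cylindric Schur function} $s_{\lambda/\mu/d}(\bx)$. The \emph{$P$-cylindric Schur function} is
\begin{equation}
\label{e determinant}
s_{\lambda/\mu/d}^P(\bu)=\sum_{\substack{\bk\in\bZ^n\\k_1+\cdots+k_n=0}}\det\Big[e^P_{k_i(n+d)+\lambda_i'-\mu_j'-i+j}(\bu)\Big]_{i,j=1}^n.
\end{equation}
Only finitely many terms are nonzero, since row $i$ vanishes when $k_i$ is sufficiently negative.

\begin{theorem}[{\cite[Theorem 2.6]{Siegl}}]
\label{main theorem}
If $P$ is \threeone-free and $\lambda/\mu/d$ is a cylindric shape, then
\begin{equation}
\label{e main}
\psi\big(s_{\lambda/\mu/d}(\bx)\big)=s_{\lambda/\mu/d}^P(\bu)=\sum_{T\in\CT_P(\lambda/\mu/d)}\bu^T.
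\end{equation}
\end{theorem}

Taking the coefficient of $\bu_P$ and using \eqref{e coefficients} gives the application to $X_{\inc(P)}$.

\begin{corollary}[{\cite[Corollary 2.7]{Siegl}}]
\label{c sums}
Under the same hypotheses, write $s_{\lambda/\mu/d}(\bx)=\sum_\nu K_\nu m_\nu(\bx)$. Then $\sum_\nu K_\nu c_\nu^P$ is the number of tableaux in $\CT_P(\lambda/\mu/d)$ that use every element of $P$ exactly once.
\end{corollary}

\section{Proof of Theorem \ref{main theorem}}

Our signed set of arrays is the one in \cite{Siegl}, which follows \cite{GK}; we draw it periodically, as in \cite{Postnikov}. The exchange of tails, and the use of \threeone-freeness to see that it produces chains, are due to Gasharov \cite{Gasharov}. The new ingredients are the choice of pivot in Definition \ref{d pivot} and its invariance, Lemma \ref{l pivot}.

Adjoin to $P$ a greatest element $\infty$, keep the symbol $<_P$ for the larger order, and call the elements of $P$ \emph{finite}. For $w,x,y,z\in P\cup\{\infty\}$ we have
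\begin{equation}
\label{e 3+1}
w<_Px<_Pz\ \text{ and }\ w\not<_Py\quad\Longrightarrow\quad y<_Pz.
\end{equation}
Indeed, otherwise $y$ is incomparable to $w$, $x$ and $z$, so all four are finite and $P$ is not \threeone-free.

Extend $\lambda_1',\dots,\lambda_n'$ and $\mu_1',\dots,\mu_n'$ to all integer indices by $\lambda_{j+n}'=\lambda_j'-d$ and $\mu_{j+n}'=\mu_j'-d$. Both sequences weakly decrease, because the shape is cylindric. A \emph{cell} is a pair $(i,j)\in\bZ^2$ with $i>\mu_j'$, where $(i,j+n)$ and $(i+d,j)$ are regarded as the same cell. The cells thus form $n$ columns around a cylinder. If $(i,j)$ is a cell, then so are $(i+1,j)$ and $(i,j+1)$.

\begin{defin}
An \emph{array} $A$ is a filling of the cells in which each column, read downward, is a strictly increasing chain of $P$, possibly empty, followed by $\infty,\infty,\dots$. Its weight $\bu^A$ is the product of $u_p$ over its finite entries $p$. A cell $(i,j)$ is a \emph{descent} of $A$ if its left neighbor $(i,j-1)$ is a cell and $A(i,j-1)>_PA(i,j)$.
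\end{defin}

Given an array, let $\ell_j$ be $\mu_j'$ plus the number of finite entries in column $j$, and put
\[
a_j=\ell_j-j,\qquad b_j=\lambda_j'-j\qquad(j\in\bZ),\qquad N=n+d.
\]
Then $a_{j+n}=a_j-N$ and $b_{j+n}=b_j-N$. Since $(b_j)$ strictly decreases, $b_1,\dots,b_n$ are distinct modulo $N$. Call $A$ \emph{admissible} if it has $|\lambda/\mu|$ finite entries and some $\pi\in S_n$ satisfies $a_j\equiv b_{\pi(j)}\pmod N$ for $1\le j\le n$. This $\pi$ is unique, and we set $\sgn(A)=\sgn(\pi)$.

Expand the determinants in \eqref{e determinant}. The term indexed by $\bk$ and $\pi$ is
\[
\sgn(\pi)\prod_{j=1}^ne^P_{k_{\pi(j)}N+b_{\pi(j)}-\mu_j'+j}(\bu),
\]
and the product enumerates the arrays with $a_j=b_{\pi(j)}+k_{\pi(j)}N$ for $1\le j\le n$. An array satisfying these equations determines $\pi$ and $\bk$, and has $|\lambda/\mu|+N\sum_ik_i$ finite entries. Hence
\begin{equation}
\label{e signed sum}
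s_{\lambda/\mu/d}^P(\bu)=\sum_{A\text{ admissible}}\sgn(A)\,\bu^A.
\end{equation}

We first identify the terms that will survive.

\begin{lemma}
\label{l fixed}
The admissible arrays without descents are the tableaux in $\CT_P(\lambda/\mu/d)$, with $\infty$ placed in all remaining cells. They have sign $+1$.
\end{lemma}

\begin{proof}
Let $A$ be admissible with no descent. If $\ell_j>\ell_{j-1}$, then $(\ell_j,j)$ has a finite entry and its left neighbor is a cell with entry $\infty$, giving a descent. So $(\ell_j)$ weakly decreases and $(a_j)$ strictly decreases. By admissibility, the strictly decreasing sequences $(a_j)_{j\in\bZ}$ and $(b_j)_{j\in\bZ}$ have the same set of values, so there is an $m$ with $a_j=b_{j+m}$ for all $j$. Counting finite entries gives $\sum_{j=1}^na_j=\sum_{j=1}^nb_j$, which forces $m=0$. Thus $\ell_j=\lambda_j'$ for all $j$.

Conversely, an array with $\ell_j=\lambda_j'$ for all $j$ is admissible of sign $+1$. Its finite entries fill $\lambda/\mu$, and none has $\infty$ immediately to its left, since $(\lambda_j')$ weakly decreases. So it has no descent exactly when \eqref{e tableau} and \eqref{e wrap} hold.
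\end{proof}

To cancel the other terms, fix any total order on the cells, and for $x\in P\cup\{\infty\}$ let
\[
h(x)=\#\{p\in P:p<_Px\}.
\]
Note that $x<_Py$ implies $h(x)<h(y)$.

\begin{defin}
\label{d pivot}
Let $A$ be an admissible array with a descent. Its \emph{pivot} is the descent $(r,c)$ whose entry $x$ minimizes $h(x)$, with ties broken by the fixed order on cells. Its \emph{tails} are
\[
L=\{(i,c-1):i\ge r\}\qquad\text{and}\qquad R=\{(i+1,c):i\ge r\}.
\]
We obtain $\Phi(A)$ from $A$ by exchanging the entries of $(i,c-1)$ and $(i+1,c)$ for all $i\ge r$.
\end{defin}

The tails lie in different columns of the cylinder: if $n=1$, then $(i,j-1)$ is identified with $(i-d,j)$, so there are no descents. Since $A(r,c-1)>_Px$ and $A(r+1,c)>_Px$,
\begin{equation}
\label{e tails}
\text{in both $A$ and $\Phi(A)$, every entry $z$ in $L\cup R$ satisfies $z>_Px$.}
\end{equation}

\begin{exmp}
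Order $\{1,\dots,9\}$ by $p<_Pq$ if $q-p\ge2$, so that $h(p)=\max(p-2,0)$. Take $\lambda=(3,3,2)$, $\mu=\varnothing$ and $d=1$. The left neighbor of $(i,1)$ is then $(i-1,3)$. Omitting $\infty$ and underlining descents, we have
\[
A=\begin{ytableau}
2&1&7\\
\underline{4}&3&9\\
\underline{6}&5
\end{ytableau}
\qquad\qquad
\Phi(A)=\begin{ytableau}
2&1&6\\
\underline{4}&3\\
\underline{7}&\underline{5}\\
\underline{9}
\end{ytableau}\ .
\]
The pivot of $A$ has entry $4$. The exchange creates a descent with entry $5$, which is incomparable to $4$. Since $h(4)<h(5)$, the pivot does not move.
\end{exmp}

The next two lemmas use the notation of Definition \ref{d pivot}.

\begin{lemma}
\label{l swap}
The filling $\Phi(A)$ is an admissible array with the same weight as $A$ and the opposite sign.
\end{lemma}

\begin{proof}
To see that $\Phi(A)$ is an array, we need only check the two places where the tails are reattached. In column $c$ we have $x<_PA(r,c-1)$. In column $c-1$ there is nothing to check unless $(r-1,c-1)$ is a cell, say with entry $y$. In that case $(r-1,c)$ is a cell with entry $w<_Px$. It is not a descent of $A$, because $h(w)<h(x)$, and so $w\not<_Py$. Now \eqref{e 3+1} gives $y<_PA(r+1,c)$, as required.

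In particular, all entries above the tails are finite. So in either array, $L$ holds $a_{c-1}+c-r$ finite entries and $R$ holds $a_c+c-r$. It follows that $\Phi$ exchanges $a_{c-1}$ and $a_c$. It therefore transposes two of the residues of $a_1,\dots,a_n$ modulo $N$ and fixes the others. The multiset of finite entries is unchanged.
\end{proof}

\begin{lemma}
\label{l pivot}
The arrays $A$ and $\Phi(A)$ have the same pivot. Hence $\Phi(\Phi(A))=A$.
\end{lemma}

\begin{proof}
Call an entry $y$ \emph{small} if $h(y)\le h(x)$. By \eqref{e tails}, neither array has a small entry in $L\cup R$, so the two arrays have the same small entries in the same cells. It suffices to show that a cell with a small entry $y$ is a descent of both arrays or of neither. This is clear unless its left neighbor lies in $L\cup R$. In that case we show that $y<_Pz$ for every $z>_Px$, so that the cell is a descent of both arrays by \eqref{e tails}.

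If the left neighbor lies in $L$, then the cell, not being in $R$, is $(r,c)$. Thus $y=x$.

If the left neighbor lies in $R$, then the cell is $(i+1,c+1)$ for some $i\ge r$. Since $(i,c)$ is a cell, so is $(i,c+1)$; let $w=A(i,c+1)<_Py$. As $h(w)<h(y)\le h(x)$, the cell $(i,c+1)$ is not a descent of $A$. Hence $w\not<_PA(i,c)$, and since $x\le_PA(i,c)$, also $w\not<_Px$. So some element of $P$ is below $y$ but not below $x$. Because $h(y)\le h(x)$, some element $v$ must be below $x$ but not below $y$. Applying \eqref{e 3+1} to $v<_Px<_Pz$ gives $y<_Pz$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main theorem}]
By Lemmas \ref{l swap} and \ref{l pivot}, the arrays with a descent cancel in pairs in \eqref{e signed sum}. Lemma \ref{l fixed} then gives the second equality in \eqref{e main}. Apply that equality to the chain $1<2<\cdots<m$ and let $m\to\infty$ to obtain
\begin{equation}
\label{e classical}
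s_{\lambda/\mu/d}(\bx)=\sum_{\substack{\bk\in\bZ^n\\k_1+\cdots+k_n=0}}\det\Big[e_{k_i(n+d)+\lambda_i'-\mu_j'-i+j}(\bx)\Big]_{i,j=1}^n.
\end{equation}
So $s_{\lambda/\mu/d}(\bx)$ is symmetric, and applying $\psi$ gives the first equality.
\end{proof}

\begin{remark}
When $P$ is a chain, the pivot is a descent with least entry. This corresponds to switching lattice paths at their earliest collision, as in the reflection principle for affine Weyl groups \cite{GZ}. Comparing elements of a \threeone-free poset through the sets of elements below and above them is also an established technique; see \cite{Skandera,GMR}.
\end{remark}

\section{Special Cases}

Three earlier results are contained in Theorem \ref{main theorem}. Since we used none of them, the argument above proves them as well.

The first is \eqref{e classical}, the cylindric Jacobi--Trudi identity of Gessel and Krattenthaler \cite{GK} in the form given by Postnikov \cite{Postnikov}. A lattice path proof is written out in \cite{HKKO}.

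Next take $d=\lambda_1'$. Condition \eqref{e wrap} is then vacuous, so $s_{\lambda/\mu/d}$ is the skew Schur function $s_{\lambda/\mu}$, and $\psi(s_{\lambda/\mu})$ enumerates all $P$-tableaux of shape $\lambda/\mu$. For $\mu=\varnothing$ this is Gasharov's theorem \cite{Gasharov}.

Finally take $\lambda=(n^t)$, $\mu=\varnothing$ and $d=0$. A cylindric tableau with entries in $\bZ_{>0}$ then has constant rows, so $s_{\lambda/\mu/d}=m_{(n^t)}$. Corollary \ref{c sums} becomes the following formula, which goes back to Stembridge \cite{Stembridge} and Clearman, Hyatt, Shelton and Skandera \cite{CHSS}, and was derived in this way in \cite[\S4]{Siegl}.

\begin{corollary}
If $P$ is \threeone-free, then $c_{(n^t)}^P$ counts the tableaux in $\CT_P((n^t)/\varnothing/0)$ that use every element of $P$ exactly once.
\end{corollary}

\end{document}
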